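\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cact}{\mathcal{C}act}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}[1]{\langle #1\rangle}

\title{On Spineless Cacti, Little Discs\\ and a Short Proof of Deligne's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Kaufmann's theorem that the
cellular chains of normalized spineless cacti (1) form a dg-operad,
(2) are a model over $\Z$ for the chains of the little discs operad,
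and (3) act on the Hochschild cochains of an associative algebra,
lifting the Gerstenhaber structure. Cacti are compared with discs
directly, by two explicit contractions. The action, signs included,
is deduced from one substitution identity.
\end{abstract}

\section*{Introduction}

The Hochschild cohomology of an associative algebra is a Gerstenhaber
algebra \cite{G}, and this kind of algebra is described by the homology
of the little discs operad $D_2$ \cite{Cohen}. Deligne asked whether
the action of the homology comes from an action of chains on cochains.
The main theorem of Kaufmann's paper \cite{K} answers this with a small
geometric model, the cellular chains $CC_*(\Cact^1)$ of normalized
spineless cacti. We reprove that theorem, including the assertion that
the model is equivalent to the chains of $D_2$. The only outside input
is basic singular and cellular homology.

The first step is the operad structure.

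\medskip\noindent{\bf Proposition \ref{operad}.} {\it The gluing of
normalized spineless cacti makes $CC_*(\Cact^1)$ a dg-operad.}
\medskip

Next we define when a cell is \emph{compatible} with a configuration of
discs. Roughly, a lobe which sits above another must have the higher
disc, and discs at a common height must appear in the order of their
lobes. The compatible pairs of a cell and a singular simplex span a
suboperad $\E$ of the aritywise tensor product
$CC_*(\Cact^1)\otimes S_*(D_2)$.

\medskip\noindent{\bf Theorem \ref{model}.} {\it The projections
$CC_*(\Cact^1)\leftarrow\E\rightarrow S_*(D_2)$ are quasi-isomorphisms
of dg-operads over $\Z$.}
\medskip

Finally, a cell whose lobes are decorated by cochains of the right
degrees can be read as a formula with a value in the algebra. This
reading involves no sums and no signs, and it determines the action.

\medskip\noindent{\bf Theorem \ref{deligne}.} {\it For any associative
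algebra $A$ over a commutative ring, $CH^*(A,A)$ is a dg-algebra over
$CC_*(\Cact^1)$, and the action lifts the Gerstenhaber structure of
$HH^*(A,A)$. Hence Deligne's conjecture holds for this chain model.}
\medskip

The version for operads with multiplication follows at once (Theorem
\ref{general}).

There are many solutions of Deligne's conjecture, among them
\cite{T,V,MS1,KS,MS2,BF,K,BB}. In the combinatorial ones the main
difficulty is the comparison with $D_2$. Kaufmann takes it from
\cite{Kcact}, where it rests on Fiedorowicz's recognition principle.
Kontsevich and Soibelman \cite{KS} map a free resolution to the chains
of the Fulton--MacPherson operad. The shortest earlier solution known
to us is that of McClure and Smith \cite{MS2}. It uses Berger's method
\cite{Be}, which passes through the complete graph operad and homotopy
colimits, and it leaves the verification of the action to the reader.
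Beuckelmann and Moerdijk \cite{BM} give a full treatment of that
comparison and discuss the points at which it needs care. Hepworth
\cite{He} constructs an operad projecting to both cacti and framed
discs, but relies on Kaufmann's computation of the homotopy type of the
spaces of cacti. Direct computations of that homotopy type, and of the
homology operad, are given in \cite{KZ} and \cite{DW}.

The proof below needs no recognition principle, complete graph operad,
homotopy colimit, quasi-fibration or resolution. Nor does it use any
knowledge of the homology or homotopy of configuration spaces. Several
of the works above treat $E_n$ for all $n$, or operads of spaces; we
treat only the chain-level statement for $D_2$, which is what the
theorem asserts.

Many of our ingredients are borrowed. The description of cells by words
and formulas is due to McClure and Smith \cite{MS1,MS2}. Cacti appear
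as paths in \cite{Sa}, see also \cite{BB}, and lobes of variable size
are used in \cite{MS1,Kcact}. The compatibility conditions are a variant
of those defining Berger's cells \cite{Be}, and contractible sets of
configurations are attached to trees already in \cite{KS}. Operads of
pairs serve as intermediaries in \cite{He,BM}, and the argument with
two filtrations goes back to Weil \cite{W}. The homotopy which puts a
letter in front of a word is Benson's \cite[p.~147]{Ben}, as used in
\cite{MS2}. Formula \eqref{action} is the foliage construction of
\cite{KS,K}, and the idea of controlling cochains through their action
on $A$ is in the spirit of \cite{Ko}. To our knowledge, the new points
are the following.
\begin{itemize}
\item The cells compatible with an \emph{arbitrary connected family}
of configurations form an empty or contractible complex (Lemma
\ref{fibre}). This applies to every singular simplex, and so it permits
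the direct comparison through $\E$.
\item Both the operad relations and the compatibility with
differentials follow formally from Lemma \ref{subst}. The gluing signs
need not be known for this.
\end{itemize}

\subsection*{Organization of the paper}

Section 1 describes the cells of cacti and their gluing. Section 2
compares cacti with little discs. Section 3 constructs the action on
the Hochschild complex; the construction does not depend on Section 2.
Section 4 treats graded algebras and operads with multiplication.

\section*{Notation}

We write $CC_*$ and $S_*$ for cellular and singular chains with integer
coefficients, and use the Koszul sign rule. The operads of cacti and
discs are symmetric and have arities $n\geq1$. When convenient we index
them by non-empty finite sets.

The Eilenberg--Zilber shuffle map makes the singular chains of a
topological operad a dg-operad. The composite $\sigma\circ_i\tau$ of two
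simplices is a combination of simplices with image in
$(\operatorname{im}\sigma)\circ_i(\operatorname{im}\tau)$. We also use
two textbook facts.
\begin{itemize}
\item[(S)] Given an open cover of a space, the singular simplices
contained in some member of the cover span a subcomplex whose inclusion
is a quasi-isomorphism \cite[Proposition 2.21]{Ha}.
\item[(F)] A filtered map between complexes with increasing, exhaustive
filtrations indexed by $\mathbb N$ is a quasi-isomorphism if its
associated graded map is one.
\end{itemize}

\section{Normalized spineless cacti and their cellular chains}

\subsection{Words}

A \emph{pattern} in a sequence of letters is a subsequence, not
necessarily consecutive, which alternates between two distinct letters:
$ij$, $iji$, $ijij$, and so on.

\begin{df}
A \emph{word} on a non-empty finite set $I$ is a finite sequence of
elements of $I$ in which every element occurs, neighbouring entries
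differ, and there is no pattern $ijij$. If $i$ occurs $d_i+1$ times in
the word $u$, we put $|u|=\sum_i d_i$. A \emph{block} of $u$ is a
non-empty consecutive piece containing all occurrences of each of its
letters.
\end{df}

Since there is no pattern $ijij$, the piece between two successive
occurrences of a letter is a block. For the same reason, deleting one
occurrence of a repeated letter never creates equal neighbours. For
$d_i>0$ and $0\le k\le d_i$ we let $\partial_{i,k}u$ be the word obtained
by deleting the $k$-th occurrence of $i$, counting from $0$.

\subsection{The cell complex}

A normalized spineless cactus is a planar tree-like arrangement of
circles of length one, the \emph{lobes}, labelled by $I$, together with
a root on its outside circle. The root and the intersection points
divide the lobes into \emph{arcs}. The space $\Cact^1(I)$ of these cacti
is topologized by the lengths of the arcs, an arc being contracted when
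its length becomes zero.

Walk around the outside circle, starting at the root, and record the
distance covered so far on each lobe. This traces a \emph{staircase}
in $[0,1]^I$ from $(0,\dots,0)$ to $(1,\dots,1)$, with one segment in
direction $i$ for each arc of lobe $i$. The directions form a word,
because on leaving a lobe at a point we go around all that is attached
there and never return to that part. Conversely, take a staircase with
word $i\,u_1\,i\cdots u_d\,i\,u'$, where all occurrences of the first
letter are shown and $u'$ may be empty. Its cactus is recovered
recursively: attach the cacti of the blocks $u_1,\dots,u_d$ to lobe $i$
at the recorded distances, and that of $u'$ at the root. From now on we
identify cacti with their staircases.

Let $\Delta^d=\{0\le t_1\le\dots\le t_d\le1\}$. As coordinates of a
cactus with word $u$ we take, for each $i$, the $d_i$ distances at which
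the walk along lobe $i$ is interrupted. These cacti then form the
interior of
\[
C(u)=\prod_{i\in I}\Delta^{d_i},
\]
and the face on which the $k$-th arc of lobe $i$ vanishes is
$C(\partial_{i,k}u)$. Thus $\Cact^1(I)$ is a finite CW complex with one
cell of dimension $|u|$ for each word $u$. These are the cells of
\cite{K}, which are indexed there by the dual trees of the cacti. We
abbreviate
\[
\K(I)=CC_*(\Cact^1(I)).
\]
On each closed cell the staircase varies continuously in the Hausdorff
metric on closed subsets of the cube. By compactness, this metric
induces the topology of $\Cact^1(I)$.

\subsection{Gluing}

Let $x\in\Cact^1(I)$, $y\in\Cact^1(J)$ and $i\in I$. Given weights
$\lambda_j>0$ with $\sum_{j\in J}\lambda_j=1$, let
$y^\lambda\colon[0,1]\to[0,1]^J$ be the parametrization of $y$ with
$\sum_j\lambda_jy^\lambda_j(t)=t$. Define $x\circ_i^\lambda y$ to be the
image of $x$ under
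\[
\id\times y^\lambda\colon\ [0,1]^{I\setminus i}\times[0,1]\longrightarrow
[0,1]^{I\setminus i}\times[0,1]^J .
\]
This depends continuously on $(x,y,\lambda)$. For equal weights it is
the gluing of normalized cacti: lobe $i$ is stretched uniformly and
identified with the outside circle of $y$.

Let $x$ have the word $u=u_0\,i\,u_1\,i\cdots u_N\,i\,u_{N+1}$, where
$N=d_i$ and the two outer pieces may be empty. Let $t_1<\dots<t_N$ be
its coordinates on lobe $i$, and let $y$ have the word $v$. The points
$y^\lambda(t_s)$ cut $y$ into pieces with sequences of directions
$v_0,\dots,v_N$, and $x\circ_i^\lambda y$ has the sequence of directions
\begin{equation}\label{glued}
w=u_0\,v_0\,u_1\,v_1\cdots u_N\,v_N\,u_{N+1}.
\end{equation}
The sequence $v_0v_1\cdots v_N$ is $v$ with some entries repeated.
Hence:
\begin{itemize}
\item[(P)] A pattern of $w$ with both letters in $J$ occurs in $v$. Any
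other pattern of $w$ occurs in $u$, once its letter from $J$, if it has
one, is replaced by $i$.
\end{itemize}
In particular $w$ is a word. Counting entries gives $|w|\le|u|+|v|$,
with equality exactly when no $y^\lambda(t_s)$ is a corner of $y$. So
$\circ_i^\lambda$ is a cellular map.

\begin{prop}\label{operad}
The gluing of normalized spineless cacti makes $\K=CC_*(\Cact^1)$ a
dg-operad.
\end{prop}

\begin{proof}
A path of weights gives a homotopy through cellular maps. Hence the map
$\circ_i$ induced on cellular chains, that is, on the relative homology
of consecutive skeleta, is independent of $\lambda$. Equivariance, the
unit axioms and the commutation of gluings into different lobes hold
already for staircases. For $j\in J$ and a third cactus $z$ with weights
$\mu$, the path $(\id\times z^\mu)\circ y^\lambda$ is the
parametrization of $y\circ_j^\mu z$ for the weights $\nu$ obtained from
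$\lambda$ by replacing $\lambda_j$ with the family $\lambda_j\mu$.
Therefore
\[
(x\circ_i^\lambda y)\circ_j^\mu z=x\circ_i^\nu(y\circ_j^\mu z),
\]
which gives the remaining associativity axiom on chains.
\end{proof}

\subsection{Orientations}

Orientations only serve to choose a basis of $\K$. For
$I=\{1,\dots,n\}$, list the coordinates of $C(u)$ as
$\tau_1,\dots,\tau_{|u|}$, beginning with those of lobe $1$ in increasing
order, then those of lobe $2$, and so on. Orient $C(u)$ by
$(-d\tau_{|u|})\wedge\dots\wedge(-d\tau_1)$ and denote the resulting
generator again by $u$. Thus $C(u)=\Delta^{d_n}\times\dots\times
\Delta^{d_1}$ as an oriented cell, where the $k$-th face of $\Delta^d$
has incidence number $(-1)^{d+k+1}$. This gives
\begin{equation}\label{boundary}
\partial u=-\sum_{i:\,d_i>0}(-1)^{d_i+\dots+d_n}\sum_{k=0}^{d_i}(-1)^k\,
\partial_{i,k}u .
\end{equation}

An \emph{$N$-cut} $c$ of a word $v$ is a weakly increasing list of $N$
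positions in $v$. It divides $v$ into pieces $v_0,\dots,v_N$, where
$v_{s-1}$ and $v_s$ share the entry at the $s$-th chosen position.

\begin{lem}\label{cuts}
Let $v$ be a word on $\{1,\dots,m\}$. There are signs $\eps(c)$,
depending only on $v$ and the $N$-cut $c$, such that for every word
$u=u_0\,1\,u_1\cdots u_N\,1\,u_{N+1}$ with $d_1=N$,
\[
u\circ_1v=\sum_c\eps(c)\;u_0\,v_0\,u_1\cdots u_N\,v_N\,u_{N+1}.
\]
Here, as usual, the letters $2,\dots,n$ of $u$ are renamed
$m+1,\dots,m+n-1$.
\end{lem}

\begin{proof}
Use equal weights and write $y(t)$ for $y^\lambda(t)$. We have
$C(u)\times C(v)=Q\times\Delta^N\times C(v)$, where
$Q=\Delta^{d_n}\times\dots\times\Delta^{d_2}$. Interior points for which
some $y(t_s)$ is a corner are sent to a lower skeleton. The other
interior points $(t,y)$ of $\Delta^N\times C(v)$ fall into open regions
$\Omega_c$, according to the arcs containing the points $y(t_s)$.

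Over $\Omega_c$ the gluing is $\id_Q\times\phi_c$. The map $\phi_c$ keeps
the coordinates of $y$ and, if $y(t_s)$ lies on an arc of lobe $j$,
inserts $y_j(t_s)$ among the coordinates of that lobe. Since
$\sum_jy_j(t)=mt$, the inserted number is $mt_s$ plus an affine function
of the coordinates of $y$. So $\phi_c$ is affine. It is a bijection onto
the interior of the product of the simplices of lobes $1,\dots,m$ in the
cell \eqref{glued}: forgetting the inserted coordinates recovers $y$,
and they then determine the $t_s$. The degree $\eps(c)=\pm1$ of $\phi_c$
is the required coefficient, and $\phi_c$ does not involve $u$.
\end{proof}

Up to reordering, the Jacobian of $\phi_c$ is triangular with positive
diagonal. So $\eps(c)$ is the sign of the permutation which sorts the
list
\begin{equation}\label{list}
(\text{coordinates of }y,\ t_1,\dots,t_N)
\end{equation}
by lobe, and by position within each lobe. We need this only to identify
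the product and the bracket.

\section{Spineless cacti and the little discs operad}

\subsection{Compatible cells and configurations}

A \emph{configuration} is a family $(B_i)_{i\in I}$ of pairwise disjoint
closed round discs of positive radius in the plane. The configurations
inside the unit disc form $D_2(I)$, and $\circ_i$ inserts a
configuration into $B_i$ by a translation and a dilation. (Allowing the
discs to touch gives an equivalent operad, since halving all radii is an
aritywise homotopy inverse to the inclusion.) We say that $B_i$ is
\emph{below} $B_j$ if every point of $B_i$ is strictly lower than every
point of $B_j$.

\begin{df}
A word $u$ and a configuration are \emph{compatible} if for all
$i\neq j$:
\begin{itemize}
\item[(a)] if $u$ has the pattern $iji$, then $B_i$ is below $B_j$;
\item[(b)] if $u$ has the pattern $ij$, then every horizontal line
meeting both discs meets $B_i$ to the left of $B_j$.
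\end{itemize}
Let $U(u)\subset D_2(I)$ be the set of configurations compatible with
$u$.
\end{df}

\begin{lem}\label{formal}
The sets $U(u)$ form an open cover of $D_2(I)$. We have
$U(u)\subset U(\partial_{i,k}u)$, and $U(u)\circ_iU(v)\subset U(w)$ for
every word $w$ appearing in $u\circ_iv$.
\end{lem}

\begin{proof}
Both conditions are open because the discs are compact. A horizontal
chord has its midpoint on the vertical line through the centre of its
disc. So a configuration is compatible with any word that lists each
disc once, in weakly increasing order of the abscissae of the centres.
The first inclusion holds because deleting an entry creates no pattern.
The second follows from (P), since (a) and (b) persist when both discs
are translated and dilated together, and when a disc is replaced by a
disc inside it.
\end{proof}

\subsection{Two contractions}

\begin{lem}\label{discs}
Each $U(u)$ is contractible.
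\end{lem}

\begin{proof}
Let $\widetilde U$ be the space of all configurations in the plane
compatible with $u$. It retracts onto $U(u)$: divide by the least
$r\geq1$ such that the configuration lies in the disc of radius $r$
about the origin. So it suffices to show that $\widetilde U$ is
non-empty and that the inclusion $U(u)\to\widetilde U$ is
null-homotopic.

Number the letters $1,\dots,n$ in order of first occurrence, so that
$u$ has the pattern $ij$ whenever $i<j$. For such a pair, $jij$ does not
occur, and $ji$ occurs only if $iji$ does. Let $V$ be the set of
configurations in the plane which satisfy (a) and in which every point
of $B_i$ has smaller abscissa than every point of $B_j$ for $i<j$. Then
$V\subset\widetilde U$. It is given by linear inequalities in the
centres and radii, so it is convex. It contains the configuration of
unit discs with centres $(3i,3i)$.

Starting from a point of $U(u)$, move $B_i$ to the right by $3it$ for
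$0\le t\le1$. Heights do not change, and by (b) any two chords on a
horizontal line move apart. So the discs stay disjoint and compatible
with $u$. At $t=1$ the configuration lies in the convex set $V$.
\end{proof}

For $X\subset D_2(I)$ let $F(X)\subset\Cact^1(I)$ be the union of the
cells $u$ with $X\subset U(u)$. By Lemma \ref{formal} it is a
subcomplex.

\begin{lem}\label{fibre}
If $X$ is non-empty and connected, then $F(X)$ is empty or contractible.
\end{lem}

\begin{proof}
We use induction on $|I|$; for $|I|=1$ the complex is a point. Assume
that $|I|>1$ and that $F=F(X)$ is non-empty. Write $u\in F$ if the cell
$u$ lies in $F$. Write $i\prec j$ if $B_i$ is below $B_j$ throughout
$X$. This is a strict partial order, and we have:
\begin{itemize}
\item[($*$)] If each of the patterns $ij$ and $ji$ occurs in some word
of $F$, then $i\prec j$ or $j\prec i$.
\end{itemize}
Indeed, by (b) no horizontal line meets both discs, at any point of $X$.
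So one disc is below the other, and by connectedness it is always the
same one.

For a letter $a$, let $au$ be $u$ with $a$ put in front; if $u$ begins
with $a$, let $au=u$.

\smallskip
\emph{Step 1. If $u\in F$ and $a\prec j$ for every letter $j$ before the
first $a$ in $u$, then $au\in F$.}
A pattern of $au$ which does not occur in $u$ starts with the new $a$,
and its second entry $j$ stands before the first $a$ of $u$. Hence
$a\prec j$, and the conditions for $aj$ and $aja$ hold on $X$. The
pattern $ajaj$ cannot occur, since $jaj$ in $u$ would force $j\prec a$.

\smallskip
\emph{Step 2. There is a letter $a$ such that $au\in F$ for all
$u\in F$.}
Choose $a$ to be $\prec$-minimal among the first letters of words of
$F$. Suppose that the hypothesis of Step 1 fails for some $u\in F$, and
let $b$ be the leftmost entry of $u$ for which $a\prec b$ fails. It
stands before the first $a$. So $ba$ occurs in $u$, while $ab$ occurs in
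a word of $F$ beginning with $a$. By ($*$) we get $b\prec a$. Every
letter $j$ before this entry satisfies $b\prec a\prec j$, so $bu\in F$
by Step 1. This contradicts the minimality of $a$.

\smallskip
\emph{Step 3. The contraction.}
For a staircase $x\in F$ and $0\le t\le1$, let $H_t(x)$ run from the
origin a distance $t$ in direction $a$, and then follow the image of $x$
under the substitution $x_a\mapsto t+(1-t)x_a$ in the $a$-th coordinate.
This is continuous in $(t,x)$, and $H_0=\id$. If $x$ has the word $u$
and $0<t<1$, then $H_t(x)$ has the word $au$. Since $F$ is compact, $H$
is a homotopy in $F$.

Let $X'\subset D_2(I\setminus a)$ be obtained from $X$ by forgetting
$B_a$; it is again connected. The map $H_1$ factors as
\[
F\longrightarrow F(X')\longrightarrow F .
\]
The first map forgets the $a$-th coordinate, which creates no pattern.
The second puts a full segment in direction $a$ in front of a staircase.
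It lands in $F$ because the only new patterns are the $aj$, and these
occur in a word of $F$ beginning with $a$. The complex $F(X')$ is
non-empty, hence contractible by induction. So the identity of $F$ is
null-homotopic.
\end{proof}

\subsection{The comparison}

The complexes $\K(n)\otimes S_*(D_2(n))$ form a dg-operad with factorwise
composition. Applying the augmentation to either factor gives a morphism
of dg-operads to the other factor. Let $\E(n)$ be spanned by the tensors
$u\otimes\sigma$ in which $\sigma$ is a singular simplex with image in
$U(u)$. This condition is invariant under relabelling and holds for the
unit. By Lemma \ref{formal}, $\E$ is a dg-suboperad.

\begin{thm}\label{model}
The projections $CC_*(\Cact^1)\leftarrow\E\rightarrow S_*(D_2)$ are
quasi-isomorphisms of dg-operads over $\Z$.
\end{thm}

\begin{proof}
Filter $\E(n)$ and $\K(n)$ by $|u|$. The associated graded map of the
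first projection is the sum of the augmentations
\[
u\otimes S_*(U(u))\longrightarrow\Z\,u .
\]
These are quasi-isomorphisms by Lemma \ref{discs}, and (F) applies.

The second projection lands in the subcomplex $S'\subset S_*(D_2(n))$
spanned by the simplices contained in some $U(u)$. These are exactly the
$\sigma$ with $F(\operatorname{im}\sigma)\ne\emptyset$. Filter $\E(n)$
and $S'$ by $\dim\sigma$. The associated graded map is the sum, over
these $\sigma$, of the augmentations
\[
CC_*(F(\operatorname{im}\sigma))\otimes\sigma\longrightarrow\Z\,\sigma .
\]
The image of a simplex is connected, so these are quasi-isomorphisms by
Lemma \ref{fibre}. We conclude by (F) and (S).
\end{proof}

All three operads consist of free complexes bounded below, so the
theorem persists with coefficients in any commutative ring.

\section{Spineless cacti and Deligne's conjecture}

\subsection{The Hochschild complex}

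Let $A$ be an associative algebra, not necessarily unital, over a
commutative ring $R$. Put $CH^p=\mathrm{Hom}_R(A^{\otimes p},A)$ in
homological degree $-p$, and let $CH=CH^*(A,A)=\bigoplus_{p\geq0}CH^p$.
The differential on $CH^p$ is $\delta=\sum_{k=0}^{p+1}(-1)^k\delta^k$,
where
\[
(\delta^kf)(a_1,\dots,a_{p+1})=
\begin{cases}
a_1f(a_2,\dots,a_{p+1}),&k=0,\\
f(a_1,\dots,a_ka_{k+1},\dots,a_{p+1}),&1\le k\le p,\\
f(a_1,\dots,a_p)a_{p+1},&k=p+1.
\end{cases}
\]
For $f\in CH^p$ and $g\in CH^q$, let $f\circ_kg$ be the substitution of
$g$ into the $k$-th argument of $f$. The Gerstenhaber structure is
induced by
\begin{gather*}
(f\cup g)(a_1,\dots,a_{p+q})=f(a_1,\dots,a_p)\,g(a_{p+1},\dots,a_{p+q}),\\
\{f,g\}=f\circ g-(-1)^{(p-1)(q-1)}g\circ f,\qquad
f\circ g=\sum_{k=1}^p(-1)^{(k-1)(q-1)}f\circ_kg .
\end{gather*}
We agree that a homogeneous cochain gives zero on the wrong number of
arguments.

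\subsection{The value of a word}

Let $u$ be a word on $\{1,\dots,n\}$, and decorate each letter $i$ by a
cochain $f_i\in CH^{d_i}$. If $i$ occurs once, replace it by the element
$f_i\in A$. Otherwise replace its first occurrence by ``$f_i($'', its
last by ``$)$'', and the others by commas. Reading juxtaposition as
multiplication gives the \emph{value} $\val{u;f_1,\dots,f_n}\in A$. For
example,
\[
\val{1213415;f_1,\dots,f_5}=f_1(f_2,\,f_3f_4)\,f_5 .
\]
If some $f_i$ is homogeneous of degree other than $d_i$, we set the
value equal to zero. Since $A$ is associative, we have two rules.
\begin{itemize}
\item[(V1)] The value is unchanged if a block is replaced by a single
new letter, decorated by the value of the block.
\item[(V2)] For $f_i\in CH^{d_i-1}$ we have
$\val{\partial_{i,k}u;\dots,f_i,\dots}=\val{u;\dots,\delta^kf_i,\dots}$.
\end{itemize}
For (V2), note that deleting a comma multiplies two adjacent arguments.
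Deleting the first or last occurrence of $i$ moves the first or last
argument outside the parentheses.

\begin{lem}\label{ev}
The value defines an $\mathbb S_n$-invariant chain map
$\ev\colon\K(n)\otimes CH^{\otimes n}\to A$, where $A$ is concentrated
in degree zero.
\end{lem}

\begin{proof}
A relabelling permutes the factors $\Delta^{d_i}$ and the cochains $f_i$
in the same way. If $\deg f_i=d_i$ for all $i$, the two Koszul signs
cancel; otherwise both values are zero.

The value of the differential of $u\otimes f_1\otimes\dots\otimes f_n$
vanishes termwise unless $\deg f_i=d_i-1$ for one $i$ and $\deg f_j=d_j$
for all $j\ne i$. In that case put $e=\val{u;\dots,\delta f_i,\dots}$.
By \eqref{boundary} and (V2), the term containing $\partial u$
contributes $-(-1)^{d_i+\dots+d_n}e$. The term containing $\delta f_i$
contributes $(-1)^{|u|+d_1+\dots+d_{i-1}}e$. The sum is zero.
\end{proof}

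\subsection{The action}

Let $l_N$ be the word $1\,2\,1\,3\,1\cdots1\,(N+1)\,1$, with $l_0=1$. For
$\mathbf a=(a_1,\dots,a_N)$ with $a_s\in A=CH^0$, and any cochain $h$,
\begin{equation}\label{detect}
\val{l_N;h,\mathbf a}=h(\mathbf a).
\end{equation}

\begin{df}
For $v\in\K(m)$ and $\mathbf g\in CH^{\otimes m}$ define the cochain
$v(\mathbf g)$ by
\begin{equation}\label{action}
v(\mathbf g)(\mathbf a)=\val{l_N\circ_1v;\mathbf g,\mathbf a}
\qquad(N\geq0).
\end{equation}
For homogeneous $v$ and $\mathbf g$ the right side vanishes unless
$N=\deg\mathbf g-|v|$. So $\rho(v\otimes\mathbf g)=v(\mathbf g)$ defines
a map $\rho\colon\K(m)\otimes CH^{\otimes m}\to CH$ of degree zero.
\end{df}

\begin{lem}\label{subst}
For $u\in\K(n)$, $v\in\K(m)$, $\mathbf g\in CH^{\otimes m}$ and
$\mathbf f\in CH^{\otimes(n-1)}$,
\[
\val{u\circ_1v;\mathbf g,\mathbf f}=\val{u;v(\mathbf g),\mathbf f}.
\]
\end{lem}

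\begin{proof}
We may assume that $u=u_0\,1\,u_1\cdots u_N\,1\,u_{N+1}$ and $v$ are
words, and that $\mathbf f=f_2\otimes\dots\otimes f_n$ with
$\deg f_i=d_i$, since for other degrees both sides vanish. Let $a_s$ be
the value of the block $u_s$ for $1\le s\le N$.

In the term of $u\circ_1v$ belonging to a cut $c$, the piece
$v_0u_1v_1\cdots u_Nv_N$ is a block. By (V1), its value $b_c$ is the value
at $(\mathbf g,\mathbf a)$ of the word of $l_N\circ_1v$ belonging to $c$.
By Lemma \ref{cuts}, both terms carry the same sign $\eps(c)$. So, by
(V1) and linearity, the left side is the value of $u_0\star u_{N+1}$,
where $\star$ is a new letter decorated by
\[
\sum_c\eps(c)\,b_c=v(\mathbf g)(a_1,\dots,a_N).
\]
Applying (V1) to the block $1\,u_1\,1\cdots u_N\,1$ gives the same
description of the right side.
\end{proof}

\begin{thm}\label{deligne}
For any associative algebra $A$ over a commutative ring, $CH^*(A,A)$ is
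a dg-algebra over $CC_*(\Cact^1)$, and the action lifts the Gerstenhaber
structure of $HH^*(A,A)$. Hence Deligne's conjecture holds for this chain
model.
\end{thm}

\begin{proof}
\emph{The operad relations.} The word $1$ acts as the identity by
\eqref{detect}. The map $\rho$ is equivariant because gluing is
equivariant and $\ev$ is invariant. By equivariance, the only
composition to check is $\circ_1$. Proposition \ref{operad} and Lemma
\ref{subst} give
\begin{align*}
(u\circ_1v)(\mathbf g,\mathbf f)(\mathbf a)
&=\val{(l_N\circ_1u)\circ_1v;\mathbf g,\mathbf f,\mathbf a}\\
&=\val{l_N\circ_1u;v(\mathbf g),\mathbf f,\mathbf a}
=u(v(\mathbf g),\mathbf f)(\mathbf a).
\end{align*}

\emph{The differential.} Lemma \ref{subst} says that
\[
\ev\circ(\id\otimes\rho\otimes\id)=\ev\circ(\circ_1\otimes\id)
\quad\text{on}\quad
\K(n)\otimes\K(m)\otimes CH^{\otimes m}\otimes CH^{\otimes(n-1)} .
\]
By Lemma \ref{ev}, both $\ev$ and the right side are chain maps. Taking
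the commutator with the differentials therefore gives
$\ev\circ(\id\otimes\theta\otimes\id)=0$, where
$\theta=\delta\rho-\rho d$ and $d$ is the differential of
$\K(m)\otimes CH^{\otimes m}$. Apply this to
$l_N\otimes v\otimes\mathbf g\otimes\mathbf a$. By \eqref{detect} we get
$\theta(v\otimes\mathbf g)(\mathbf a)=0$ for all $N$ and $\mathbf a$. So
$\theta=0$, and $\rho$ is a chain map.

\emph{The product and the bracket.} The complex $\Cact^1(2)$ is a circle
with vertices $12$, $21$ and edges $121$, $212$. By \eqref{boundary},
$\partial(121)=21-12=-\partial(212)$. Under Theorem \ref{model}, the
cycle $12$ thus represents the class of a point of $D_2(2)$, and
$121+212$ represents a generator of $H_1(D_2(2))$.

Let $f\in CH^p$ and $g\in CH^q$. The only cut contributing to $12(f,g)$
puts $p$ points on lobe $1$ and $q$ on lobe $2$. The list \eqref{list}
is already sorted, so
\[
12(f,g)=f\cup g .
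\]
The cuts contributing to $121(f,g)$ put $k-1$, $q$ and $p-k$ points on
the three arcs, where $1\le k\le p$, and they give $f\circ_kg$. To sort
\eqref{list} we move the single coordinate of $y$ past $k-1$ entries, and
then move $q$ entries past $p-k$ entries. Hence
\[
121(f,g)=\sum_{k=1}^p(-1)^{k-1+q(p-k)}f\circ_kg=(-1)^{q(p-1)}f\circ g .
\]
By equivariance $212(f,g)=(-1)^{pq}\,121(g,f)=(-1)^p\,g\circ f$, so
\[
(121+212)(f,g)=(-1)^{q(p-1)}\{f,g\}.
\]
This is Gerstenhaber's bracket, with the suspension sign that converts a
bracket antisymmetric for the shifted grading into a graded symmetric
operation of degree one. So the action lifts the Gerstenhaber structure.
The last assertion now follows from Theorem \ref{model}.
\end{proof}

\section{Generalizations}

\subsection{The graded case}

In \cite{K} the algebra may carry an internal $\Z/2\Z$-grading. In that
case $CH$ is a complex of graded modules. The value of a word is then
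read as the morphism $\bigotimes_iCH^{d_i}\to A$ built from the symmetry
of graded modules, evaluation and multiplication. The rules (V1) and
(V2) are identities between such morphisms, so Section 3 applies as it
stands. The internal Koszul signs are supplied by the symmetry. The same
holds for an internal $\Z$-grading.

\subsection{Operads with multiplication}

Let $O=\{O(p)\}_{p\geq0}$ be an operad of $R$-modules, not necessarily
symmetric, with an element $\mu\in O(2)$ such that
$\mu\circ_1\mu=\mu\circ_2\mu$. The formulas for $\delta$, $\cup$ and
$\{\,,\}$ make sense on $\bigoplus_pO(p)$, with $\mu$ as the
multiplication. We recover the generalized Deligne conjecture of
\cite{K}.

\begin{thm}\label{general}
The complex $\bigoplus_pO(p)$ is a dg-algebra over $CC_*(\Cact^1)$, and
the action lifts the Gerstenhaber structure of its cohomology.
\end{thm}

\begin{proof}
The total composition $\gamma$ makes $A=\bigoplus_pO(p)$ an algebra over
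the underlying non-symmetric operad of $O$. In particular $\mu$ makes it
an associative algebra. The structure map $O(p)\to CH^p(A,A)$ is
injective, since $\gamma(f;\id,\dots,\id)=f$. In each term of
\eqref{action} the arguments $a_1,\dots,a_N$ appear once each and in
this order. So each term of $v(\mathbf g)$ is an operadic composite of
the $g_j$ and copies of $\mu$. The same is true of each term of
$\delta g$. Hence $\bigoplus_pO(p)$ is a subcomplex of $CH^*(A,A)$ stable
under the action of Theorem \ref{deligne}.
\end{proof}

\end{document}
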